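# The join formula for cohomological supports: arbitrary dg modules and derived Hom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a Koszul complex over a local ring $R$. Iyengar, Pollitz and Sanders proved that if two dg $E$-modules are perfect over $R$, then the support of their derived tensor product is the join of their supports. We prove this for all homologically bounded below dg modules, without perfection or finite generation. For unbounded dg modules we show that the formula can fail, and we prove an exact replacement. We also prove the join formula for $\operatorname{RHom}_E(M,N)$ whenever $M$ and $N$ are perfect over $R$. This answers a question of those authors and removes their Gorenstein hypothesis.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring, and let
$$E=R\langle e_1,\dots,e_c\mid \partial e_i=f_i\rangle$$
be the Koszul complex on elements $f_1,\dots,f_c\in\mathfrak m$. Let $S=k[x_1,\dots,x_c]$, with each $x_i$ of cohomological degree $2$, and put $\mathfrak n=(x_1,\dots,x_c)$.

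For every dg $E$-module $M$, the space $\operatorname{Ext}_E(M,k)$ is a graded $S$-module (see §2.3). The *cohomological support* of $M$ is
$$V(M)=\{\mathfrak p\subset S\text{ homogeneous prime}:\operatorname{Ext}_E(M,k)_{\mathfrak p}\ne0\}.$$

Write $\mathcal V(I)$ for the set of homogeneous primes containing $I$. Let $\Delta\colon S\to S\otimes_kS$ be the algebra map $x_i\mapsto x_i\otimes1+1\otimes x_i$. For homogeneous ideals $I,J$, put
$$I*J=\Delta^{-1}(I\otimes S+S\otimes J),\qquad \operatorname{Join}(\mathcal V(I),\mathcal V(J))=\mathcal V(I*J).$$
This is the usual join of ideals [SU]. In general $V(M)$ is only a union of closed sets. The join of two such sets is defined as the union of the joins of their closed subsets. No further closure is taken.

We keep the vertex $\mathfrak n$ so that zero modules need no exceptions. Deleting it gives the supports and joins in $\mathbb P^{c-1}_k$ used in [IPS].

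### The best previous results

* Dao and Sanders [DS, Theorems 3.1 and 4.7] treated finitely generated modules over complete intersections. They proved the join formula for $M\otimes N$ when the higher Tor modules vanish, and for $\operatorname{Hom}(M,N)$ when the higher Ext modules vanish.
* Iyengar, Pollitz and Sanders [IPS, Theorem 6.1] proved $V(M\otimes^{\mathrm L}_EN)=\operatorname{Join}(V(M),V(N))$ when **both $M$ and $N$ are perfect over $R$**.
* For such $M,N$, they proved the same formula for $\operatorname{RHom}_E(M,N)$ when **$R$ is Gorenstein and $\operatorname{RHom}_E(M,N)$ is perfect over $R$** [IPS, Corollary 6.4]. They asked whether the last hypothesis can be dropped [IPS, Remark 6.5].

I know of no later work that removes these hypotheses or answers the question, though I was not able to search the literature.

### New results

Define homogeneous ideals
$$\mathfrak a_n(M)=\{s\in S: s\cdot\operatorname{Ext}^n_E(M,k)=0\},\qquad \mathfrak a(M)=\operatorname{ann}_S\operatorname{Ext}_E(M,k).$$
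One always has $V(M)\subseteq\mathcal V(\mathfrak a(M))$. Call $M$ *tame* if equality holds. Tame dg modules have closed support.

**Theorem A.** *Let $M,N$ be arbitrary dg $E$-modules.*

1. *If $H_i(M)=0=H_i(N)$ for $i\ll0$, then*
$$V(M\otimes_E^{\mathrm L}N)=\operatorname{Join}(V(M),V(N)).\tag{J}$$
2. *With no hypotheses, the inclusion $\supseteq$ holds in* (J), *and*
$$\mathfrak a(M\otimes^{\mathrm L}_EN)=\mathfrak a(M)*\mathfrak a(N),\qquad
V(M\otimes^{\mathrm L}_EN)=\bigcup_{n\in\mathbb Z}\mathcal V\Big(\bigcap_{i+j=n}\mathfrak a_i(M)*\mathfrak a_j(N)\Big).$$
3. *If $M$ and $N$ are tame, then* (J) *holds and $M\otimes^{\mathrm L}_EN$ is tame. Every $M$ for which $H(k\otimes_R^{\mathrm L}M)$ is bounded is tame.*
4. *Formula* (J) *can fail when $M$ is perfect over $R$ and $H(N)$ is degreewise finitely generated and bounded above. In that generality, $V(M\otimes^{\mathrm L}_EN)$ is not determined by $V(M)$ and $V(N)$.*

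**Theorem B.** *Let $R$ be any noetherian local ring, and let $M,N$ be dg $E$-modules that are perfect over $R$. Then $\operatorname{RHom}_E(M,N)$ is tame, and*
$$V(\operatorname{RHom}_E(M,N))=\operatorname{Join}(V(M),V(N)).$$

Suppose, for example, that $\boldsymbol f$ is a regular sequence, so that $E\simeq R/(\boldsymbol f)$. Then (J) holds for *all* pairs of $R/(\boldsymbol f)$-modules. If $R$ is also regular, every such module has closed support, and Theorem B applies to all finitely generated modules, with no vanishing of Ext. Theorems A(3) and B together also compute the support of any finite tensor product of the complexes in Theorem B.

The main difficulty is that $\operatorname{Ext}_E(-,k)$ now involves infinite products, which do not commute with localization. Section 3 deals with this through two uniform annihilation lemmas. Theorem B has two further obstacles. The complex $\operatorname{RHom}_E(M,N)$ is typically unbounded in the direction that causes the failure in A(4). Also, over singular $R$ its formation need not commute with $k\otimes_R^{\mathrm L}-$. Sections 5 and 6 handle these.

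## 2. Preliminaries

We use $U^n=U_{-n}$, the Koszul sign rule, and graded commutators. The graded $k$-dual is given by $(U^\vee)^n=\operatorname{Hom}_k(U_n,k)$. Polynomial rings have variables of upper degree $2$ and zero differential. Localizations are homogeneous. We write $\overline F=k\otimes_RF$.

For basic facts on semifree resolutions see [FHT, §6]. A dg module is *finite semifree* if it has a finite filtration whose subquotients are finite sums of shifts of the ring.

### 2.1. Joins

The ideal $\sqrt{I*J}$ defines the closure of the image of $\operatorname{Spec}(S/I)\times_k\operatorname{Spec}(S/J)$ under addition. Hence the join of closed sets is well defined, is monotone, and distributes over finite unions. A closed set has finitely many generic points, so for arbitrary families of closed sets,
$$\operatorname{Join}\Big(\bigcup_iU_i,\bigcup_jU'_j\Big)=\bigcup_{i,j}\operatorname{Join}(U_i,U'_j).\tag{2.1}$$

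Let $L\subseteq Y$ and $L'\subseteq Y'$ be graded subspaces of graded $S$-modules, with annihilators $I$ and $J$. Then
$$\operatorname{ann}_{S\otimes S}(L\otimes_kL')=I\otimes S+S\otimes J.\tag{2.2}$$
Indeed, both of the following maps are injective:
$$S/I\otimes_kS/J\to\operatorname{Hom}_k(L,Y)\otimes_k\operatorname{Hom}_k(L',Y')\to\operatorname{Hom}_k(L\otimes L',Y\otimes Y').$$

### 2.2. Koszul objects

Let $Y$ be a dg module over a polynomial ring $T$, and let $\boldsymbol z$ be a list of linear forms. Write $K(\boldsymbol z;Y)$ for the Koszul complex, that is, the iterated mapping cone of the $z_i$ on $Y$.

This construction preserves quasi-isomorphisms, and $(\boldsymbol z)$ annihilates its homology. An invertible linear change of $\boldsymbol z$ does not change it up to isomorphism. Over $k$, the complex $K(\boldsymbol z;Y^\vee)$ is a shift of $K(\boldsymbol z;Y)^\vee$. We also use two standard facts.

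* **(K1)** If $z$ is injective on $Y$, then $K(z;Y)\simeq Y/zY$. If $z$ is surjective on $Y$, then $K(z;Y)$ is quasi-isomorphic to a shift of the kernel of $z$.
* **(K2)** Suppose $H(Y)$ is finitely generated and $\mathfrak q\supseteq(\boldsymbol z)$ is a homogeneous prime. If $H(K(\boldsymbol z;Y))_{\mathfrak q}=0$, then $H(Y)_{\mathfrak q}=0$.

Fact (K2) follows from graded Nakayama, applied one element at a time.

### 2.3. The action of $S$

Let $\Gamma_R$ be the divided power algebra over $R$ on variables $\xi_1,\dots,\xi_c$ of lower degree $2$. Let $x_i$ act as the derivation that lowers the divided power of $\xi_i$ by one. Then $\Gamma_R$ is the graded $R$-dual of $R[x]$, and $\Gamma:=k\otimes_R\Gamma_R\cong S^\vee$.

For dg $E$-modules $G,F$, define the dg $R[x]$-module
$$\mathsf B(G,F)=\Big(\Gamma_R\otimes_RG\otimes_RF,\ \ \partial^{G\otimes F}+\sum_i x_i(e_i^F-e_i^G)\Big).$$
Here $e_i^F$ and $e_i^G$ denote the actions of $e_i$ on the two factors. The degree in $\Gamma_R$ gives an exhaustive ascending filtration with subquotients $(\Gamma_R)_{2j}\otimes_R(G\otimes_RF)$, for $j\ge0$. Consequently:

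* **(B)** Morphisms of dg $E$-modules that induce a quasi-isomorphism on $G\otimes_RF$ induce one on $\mathsf B(G,F)$.

If $F$ is semifree over $R$, the augmentation $\mathsf B(E,F)\to F$ is a semifree resolution over $E$. This is the universal resolution of Avramov and Buchweitz [AB, §2]; see also [P, §4].

To recall why, note that $E\otimes_RE$ is the exterior algebra over $E$ on the cycles $1\otimes e_i-e_i\otimes1$, and $\mathsf B(E,E)$ adjoins divided power variables killing these cycles. So $\mathsf B(E,E)\to E$ is a homotopy equivalence of right dg $E$-modules. Now apply $-\otimes_EF$. Semifreeness follows from the filtration.

For any dg $E$-module $F$, put
$$\mathsf C(F)=\mathsf B(k,F)=\Big(\Gamma\otimes_k\overline F,\ \partial+\sum_i x_ie_i\Big).$$
If $F\simeq M$ and $F$ is semifree over $R$, then
$$A(M):=\operatorname{Tor}^E(k,M)=H(\mathsf C(F)),\qquad \operatorname{Ext}_E(M,k)=A(M)^\vee.$$
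These formulas define the $S$-actions, which are independent of $F$ by (B). The action on Ext is the one used in [IPS, 3.2–3.4 and 5.2–5.3].

If $F$ is semifree over $E$, the augmentation $\varepsilon\colon\mathsf C(F)\to k\otimes_EF$ is a quasi-isomorphism.

The next lemma is the argument of [IPS, Proposition 4.4], stopped before dualizing. At that stage it needs no finiteness.

**Lemma 2.1.** *For all $M,N$, there is an isomorphism of graded $S$-modules $A(M\otimes_E^{\mathrm L}N)\cong A(M)\otimes_kA(N)$, where $S$ acts on the right side through $\Delta$.*

*Proof.* Take semifree resolutions $F,F'$ of $M,N$ over $E$. Define
$$\Phi\colon\mathsf C(F)\otimes_k\mathsf C(F')\to\mathsf C(F\otimes_EF'),\qquad(\gamma\otimes u)\otimes(\gamma'\otimes u')\mapsto\gamma\gamma'\otimes(u\otimes u').$$
Each $x_i$ is a derivation of $\Gamma$, and $e_i(u\otimes u')=e_iu\otimes u'=(-1)^{|u|}u\otimes e_iu'$. Hence $\Phi$ is an $S$-linear chain map.

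Under the identification $k\otimes_E(F\otimes_EF')=(k\otimes_EF)\otimes_k(k\otimes_EF')$, we have $\varepsilon\Phi=\varepsilon\otimes\varepsilon$. So $\Phi$ is a quasi-isomorphism. The Künneth formula over $k$ finishes the proof. ∎

## 3. Two uniform annihilation lemmas

The first lemma passes from single elements to a whole graded component. Its proof is a Baire-type construction, and the Claim in it is a variant of Amitsur's lemma on locally linearly dependent operators [Am].

**Lemma 3.1.** *Let $A$ be any graded $S$-module, $\mathfrak p$ a homogeneous prime, and $n\in\mathbb Z$. Suppose each element of $L=(A^\vee)^n$ is annihilated by some homogeneous element outside $\mathfrak p$. Then a single homogeneous element outside $\mathfrak p$ annihilates $L$.*

*Proof.* For a finite-dimensional subspace $B\subseteq A_n$, let $B^\perp\subseteq L$ be the space of functionals vanishing on $B$. An element $s\in S^d$ annihilates $B^\perp$ if and only if $sA_{n+d}\subseteq B$.

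The homogeneous ideals $\operatorname{ann}_S(B^\perp)$ form a directed family. Since $S$ is noetherian, the family has a largest member $I=\operatorname{ann}_S(B_*^\perp)$.

For each $d\ge0$, choose a vector space complement $D_d$ of $I\cap S^d$ in $S^d$. Because $I$ is the largest member, $sA_{n+d}$ is infinite-dimensional for every nonzero $s\in D_d$.

*Claim.* Fix $d$, a finite-dimensional subspace $B\subseteq A_n$, and a functional $\beta$ on $B$. Then $\beta$ extends to a functional $\beta'$ on a finite-dimensional $B'\supseteq B$ such that every $\phi\in L$ extending $\beta'$ satisfies $s\phi\ne0$ for all nonzero $s\in D_d$.

To prove the Claim, put $N(\phi)=\{s\in D_d:s\phi=0\}$. Choose an extension $\phi\in L$ of $\beta$ with $\dim N(\phi)$ minimal. Since $D_d$ is finite-dimensional, there is a finite-dimensional subspace $A'\subseteq A_{n+d}$ with
$$N(\phi)=\{s\in D_d:\phi(sA')=0\}.$$
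Set $B'=B+D_dA'$ and $\beta'=\phi|_{B'}$. Every extension $\phi'$ of $\beta'$ satisfies $N(\phi')\subseteq N(\phi)$.

Suppose $0\ne s\in N(\phi)$. Then $sA_{n+d}\not\subseteq B'$, so some extension $\phi'$ of $\beta'$ has $s\phi'\neq0$. This contradicts minimality. Thus $N(\phi)=0$, which proves the Claim.

Now start with the zero functional on $B_*$ and apply the Claim successively for $d=0,1,2,\dots$. Extend the resulting functional from the union of the subspaces to all of $A_n$. We obtain $\phi\in B_*^\perp$ that is annihilated by no nonzero element of any $D_d$. Hence $\operatorname{ann}_S\phi=I$.

By hypothesis, $I$ therefore contains a homogeneous element $s_0\notin\mathfrak p$. It annihilates $B_*^\perp$, which has finite codimension in $L$. Choose a basis $\phi_1,\dots,\phi_r$ of a complement, and homogeneous elements $s_i\notin\mathfrak p$ with $s_i\phi_i=0$. Then $s_0s_1\cdots s_r$ annihilates $L$. ∎

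Applying the lemma to $A(M)$ gives, for every dg $E$-module $M$,
$$V(M)=\bigcup_{n\in\mathbb Z}\mathcal V(\mathfrak a_n(M)).\tag{3.1}$$

The second lemma passes from single components to a whole tail.

**Lemma 3.2.** *Let $T=k[z_1,\dots,z_r]$, let $\Omega\subseteq T$ be a multiplicatively closed set of homogeneous elements, and let $W$ be a dg $T$-module. Assume that $H(K(\boldsymbol z;W))$ is bounded and that each $H^n(W)$ is annihilated by some element of $\Omega$. Then, for each $b\in\mathbb Z$, some element of $\Omega$ annihilates $H^{\ge b}(W)$.*

*Proof.* Define a dg submodule $W'\subseteq W$ as follows. It is zero in upper degrees below $b$, and it equals $W$ in upper degrees above $b$. In degree $b$ it is a vector space complement of the boundaries.

Then $H(W')$ maps isomorphically onto $H^{\ge b}(W)$, and $H^n(W/W')=0$ for $n\ge b$. So $H^n(K(\boldsymbol z;W/W'))=0$ for $n\gg0$. The hypothesis on $W$ now gives
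$$H^n(K(\boldsymbol z;W'))=0\quad\text{for }n\gg0.\tag{3.2}$$

We build a minimal semifree resolution of $W'$ in the usual way, starting with $F(b-1)=0$. Suppose the cone $C$ of $F(j-1)\to W'$ has no cohomology in degrees below $j$. Form $F(j)$ by adjoining a space $U^j\cong H^j(C)$ of free generators of degree $j$ that kill $H^j(C)$. Since $T^0=k$ and $T^1=0$, the new cone has no cohomology in degrees $\le j$.

The union $F=T\otimes_kU$ is a semifree resolution of $W'$. Since $F(j-1)$ is generated in degrees below $j$, we have
$$\partial U^j\subseteq F(j-1)^{j+1}\subseteq(\boldsymbol z)F.$$
By (K1), it follows that $U\cong H(K(\boldsymbol z;W'))$. By (3.2), $F=F(j)$ for some $j$. So $F$ has a *finite* filtration whose subquotients are the modules $T\otimes_kU^i$, with zero differential.

Each graded component of $H(\operatorname{Hom}_T(T\otimes_kU^i,W))$ is a product of copies of a single $H^n(W)$. It is therefore annihilated by an element of $\Omega$. The long exact sequences of the finite filtration give
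$$\Omega^{-1}H(\operatorname{Hom}_T(F,W))=0.$$
Thus some $s\in\Omega$ annihilates the homotopy class of the composite $F\to W'\subseteq W$. The image of this composite in cohomology is $H^{\ge b}(W)$, so $s$ annihilates $H^{\ge b}(W)$. ∎

## 4. Proof of Theorem A

**Part (2).** Put $A=A(M)$ and $A'=A(N)$. A graded module and its graded dual have the same annihilator. So Lemma 2.1 and (2.2) give $\mathfrak a(M\otimes^{\mathrm L}_EN)=\mathfrak a(M)*\mathfrak a(N)$.

An element $s\in S^d$ lies in $\mathfrak a_n(M\otimes^{\mathrm L}_EN)$ if and only if the map
$$\Delta(s)\colon(A\otimes A')_{n+d}\to(A\otimes A')_n$$
is zero. The functionals $\phi\otimes\psi$, with $\phi\in(A^\vee)^i$, $\psi\in(A'^\vee)^j$ and $i+j=n$, separate the points of $(A\otimes A')_n$. Moreover, $A^\vee\otimes A'^\vee\to(A\otimes A')^\vee$ is injective and $S\otimes S$-linear.

The displayed map is therefore zero if and only if $\Delta(s)$ annihilates $(A^\vee)^i\otimes(A'^\vee)^j$ whenever $i+j=n$. By (2.2),
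$$\mathfrak a_n(M\otimes^{\mathrm L}_EN)=\bigcap_{i+j=n}\mathfrak a_i(M)*\mathfrak a_j(N).\tag{4.1}$$
Together with (3.1), this proves the formula for the support. By (3.1) and (2.1), we also have
$$\operatorname{Join}(V(M),V(N))=\bigcup_{i,j}\mathcal V\big(\mathfrak a_i(M)*\mathfrak a_j(N)\big).\tag{4.2}$$
This gives the inclusion $\supseteq$ in (J).

**Part (1).** Here $M$ and $N$ have bounded below semifree resolutions, so $\mathfrak a_i(M)=S=\mathfrak a_i(N)$ for $i\ll0$. For each $n$, all but finitely many ideals on the right of (4.1) are then equal to $S$. Hence
$$\mathcal V(\mathfrak a_n(M\otimes_E^{\mathrm L}N))=\bigcup_{i+j=n}\mathcal V(\mathfrak a_i(M)*\mathfrak a_j(N)).$$
Take the union over $n$ and use (3.1) and (4.2).

**Part (3).** Part (2) gives
$$\operatorname{Join}(V(M),V(N))\subseteq V(M\otimes^{\mathrm L}_EN)\subseteq\mathcal V(\mathfrak a(M\otimes^{\mathrm L}_EN))=\mathcal V(\mathfrak a(M)*\mathfrak a(N)).$$
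If $M$ and $N$ are tame, the two ends agree. This proves the first assertion.

For the second, let $F$ be a semifree resolution of $M$, and suppose $H(\overline F)$ is bounded. Each $x_i$ acts surjectively on the common kernel of $x_1,\dots,x_{i-1}$ in $\Gamma$, and the common kernel of all the $x_i$ is $k$. By (K1), $K(\boldsymbol x;\mathsf C(F))$ is quasi-isomorphic to a shift of $\overline F$.

Thus $W=\mathsf C(F)^\vee$ has bounded Koszul homology. The filtration in §2.3 also shows that $H^n(W)=0$ for $n\ll0$.

Let $\mathfrak p\notin V(M)$, and let $\Omega$ be the set of homogeneous elements outside $\mathfrak p$. By Lemmas 3.1 and 3.2, some element of $\Omega$ annihilates all of $H(W)=\operatorname{Ext}_E(M,k)$. So $M$ is tame.

**Part (4).** Take $R=k$ and $c=2$, so that $E$ is the exterior algebra on $e_1,e_2$. Let $M=E/e_1E$. The classes of $\xi_1^{(j)}\otimes1$ form a basis of $H(\mathsf C(M))$, so $\operatorname{Ext}_E(M,k)\cong S/(x_2)$.

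For $m\ge1$, let $N_m$ be the semifree dg $E$-module with basis $b_0,\dots,b_{m-1}$, where $b_j$ has lower degree $2j$ and
$$\partial b_0=0,\qquad\partial b_j=-e_2b_{j-1}\quad(j\geq1).$$
The elements $w_j=\sum_{l=0}^j\xi_2^{(l)}\otimes b_{j-l}$ are cycles of $\mathsf C(N_m)$ with $\varepsilon(w_j)=b_j$. Their classes therefore form a basis of $A(N_m)$. We have $x_1w_j=0$ and $x_2w_j=w_{j-1}$, where $w_{-1}=0$. Hence $\operatorname{Ext}_E(N_m,k)\cong S/(x_1,x_2^m)$, generated in degree $0$.

Put $N=\bigoplus_{m\ge1}\Sigma^{-4m}N_m$. The $m$th summand lies in lower degrees $-4m,\dots,-2m$, so $N$ is degreewise finite-dimensional and bounded above. The module $\operatorname{Ext}_E(N,k)$ is nonzero and lies in negative upper degrees. Thus $V(N)=\{\mathfrak n\}=V(E)$, and
$$\operatorname{Join}(V(M),V(N))=\mathcal V(x_2)=V(M\otimes_E^{\mathrm L}E).$$

On the other hand, $\mathfrak a_{4m}(M)=(x_2)$ and $\mathfrak a_{-4m}(N)\subseteq(x_1,x_2^m)$. By (4.1),
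$$\mathfrak a_0(M\otimes^{\mathrm L}_EN)\subseteq\bigcap_m\,(x_2)*(x_1,x_2^m)=\bigcap_m(x_2^m)=0.$$
By (3.1), $V(M\otimes_E^{\mathrm L}N)$ consists of all homogeneous primes. ∎

## 5. Detecting support after dualizing

Put $T=S[y_1,\dots,y_c]$. The following proposition gives the lower bound in Theorem B. The morphism $\alpha$ in it need not be a quasi-isomorphism, which is what will allow $R$ to be singular.

**Proposition 5.1.** *Let $P$ be a finite semifree dg $T$-module, and let $\alpha\colon Z\to\Gamma\otimes_SP$ be a morphism of dg $T$-modules. Assume that:*

* *every element of $H(Z)$ is annihilated by a power of $\mathfrak n$;*
* *$K(\boldsymbol y;\alpha)$ is a quasi-isomorphism.*

*Then $\mathcal V(\operatorname{ann}_SH(P))\subseteq\operatorname{Supp}_S\big(H(Z)^\vee\big)$.*

*Proof.* We may assume $H(P)\ne0$. Use the second hypothesis, then apply (K1) first to $\boldsymbol y$ and then to $\boldsymbol x$. Up to a shift, this gives
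$$K(\boldsymbol x,\boldsymbol y;Z)\simeq K(\boldsymbol x,\boldsymbol y;\Gamma\otimes_SP)\simeq P/(\boldsymbol x,\boldsymbol y)P.\tag{5.1}$$
The last complex is finite-dimensional. It is quasi-isomorphic to $K(\boldsymbol x,\boldsymbol y;P)$, so its homology is nonzero by (K2). In particular, $H(Z)\ne0$.

Let $\mathfrak p\subset S$ be a homogeneous prime with $(H(Z)^\vee)_{\mathfrak p}=0$. Then $\mathfrak p\neq\mathfrak n$. Let $\Omega$ be the set of homogeneous elements of $S\smallsetminus\mathfrak p$. By Lemma 3.1 and (5.1), Lemma 3.2 applies to the dg $T$-module $Z^\vee$. It yields $s\in\Omega$ with
$$sH_n(Z)=0\quad\text{for all }n\gg0.\tag{5.2}$$
After multiplying by some $x_i\notin\mathfrak p$, we may assume that $s$ has positive degree.

It suffices to show that a power of $s$ annihilates $H(P)$, since then $\operatorname{ann}_SH(P)\not\subseteq\mathfrak p$. We deduce this from (5.2) and the two hypotheses. These three conditions are preserved by extension of the field $k$, and the desired conclusion descends. So we may assume that $k$ is algebraically closed.

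Fix a point $(a,b)\in k^c\times k^c$ with $s(a)\ne0$. We will show that it is not a zero of the homogeneous ideal $\operatorname{ann}_TH(P)$. Since $a\neq0$, we may renumber the variables and rescale the point so that $a_1=1$. Put $t=x_1$, and let $\boldsymbol\ell$ be the list
$$y_j-b_jt\quad(1\le j\le c),\qquad x_j-a_jt\quad(2\le j\le c).$$
Then $\mathfrak q=(\boldsymbol\ell)$ is the ideal of the line through $(a,b)$, and $T/\mathfrak q=k[t]$. For every dg $T$-module $Y$, the homology of $K(\boldsymbol\ell;Y)$ is a $k[t]$-module, and
$$K(t;K(\boldsymbol\ell;Y))\cong K(\boldsymbol x,\boldsymbol y;Y).\tag{5.3}$$

*Step 1: $H_n(K(\boldsymbol\ell;Z))=0$ for $n\gg0$.*

By (5.2) and the long exact sequences of the cones, a fixed power of $s$ annihilates these groups for all $n\gg0$. Modulo $\mathfrak q$, the element $s$ is a nonzero scalar times a power of $t$. So a fixed power of $t$ annihilates them for all $n\gg0$.

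By (5.1) and (5.3), however, the map
$$t\colon H_n(K(\boldsymbol\ell;Z))\to H_{n-2}(K(\boldsymbol\ell;Z))$$
is bijective for $n\gg0$. So the groups vanish for $n\gg0$.

*Step 2: $K(\boldsymbol\ell;\alpha)$ is a quasi-isomorphism.*

Let $C$ be the cone of $\alpha$. Then $K(\boldsymbol x,\boldsymbol y;C)$ is acyclic, so $t$ acts bijectively on $H(K(\boldsymbol\ell;C))$ by (5.3). Both $H(Z)$ and $H(\Gamma\otimes_SP)$ are $t$-power torsion, and hence so is $H(K(\boldsymbol\ell;C))$. It is therefore zero.

*Step 3: $k[t,t^{-1}]\otimes_TP$ is acyclic.*

The forms $y_j-b_jt$ are a regular sequence on $\Gamma\otimes_ST$, with quotient $\Gamma$. The forms $x_j-a_jt$ act surjectively on their successive kernels in $\Gamma=S^\vee$, and their common kernel is $k[t]^\vee$. By (K1), $K(\boldsymbol\ell;\Gamma\otimes_ST)$ is quasi-isomorphic over $T$ to a shift of $k[t]^\vee$.

Since $P$ is semifree, $K(\boldsymbol\ell;\Gamma\otimes_SP)$ is quasi-isomorphic to a shift of $k[t]^\vee\otimes_TP$. Steps 1 and 2 now give
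$$H_n(k[t]^\vee\otimes_TP)=0\quad\text{for }n\gg0.$$
Consider the exact sequence
$$0\to tk[t]\otimes_TP\to k[t,t^{-1}]\otimes_TP\to k[t]^\vee\otimes_TP\to0.$$
Its first term is zero in large lower degrees, because $P$ has a finite basis. So the homology of the middle term vanishes in large degrees. That homology is $2$-periodic, so it vanishes in all degrees.

*Conclusion.* We have $K(\boldsymbol\ell;P)_{\mathfrak q}\simeq k[t,t^{-1}]\otimes_TP$. Step 3 and (K2) give $H(P)_{\mathfrak q}=0$. Since $H(P)$ is finitely generated over $T$, the point $(a,b)$ is not a zero of $\operatorname{ann}_TH(P)$.

Thus $s$ vanishes on the zero set of $\operatorname{ann}_TH(P)$. By the Nullstellensatz, a power of $s$ annihilates $H(P)$. ∎

## 6. Proof of Theorem B

### 6.1. Finite models

We may assume that $M$ and $N$ are bounded complexes of finite free $R$-modules. Indeed, take a bounded below, degreewise finite semifree resolution $F$ over $E$. For $n\gg0$, perfection over $R$ implies that $F_n/\partial F_{n+1}$ is free and that the dg $E$-submodule $F_{>n}+\partial F_{n+1}$ is acyclic. The quotient by this submodule is the required model.

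For $F\in\{M,N\}$ and variables $\boldsymbol z=z_1,\dots,z_c$, put
$$\mathcal E_F=R[\boldsymbol z]\otimes_R\operatorname{End}_R(F),\qquad D_F(\boldsymbol z)=\partial^F+\sum_i z_ie_i\in\mathcal E_F.$$
The square $D_F^2=\sum z_if_i$ is central. So $[D_F,-]$ makes $\mathcal E_F$ a dg algebra, finitely generated as an $R[\boldsymbol z]$-module. This is the matrix factorization viewpoint of [AB] and [BW].

Modulo $\mathfrak m$ we get a dg $k[\boldsymbol z]$-module
$$P_F=(k[\boldsymbol z]\otimes_k\overline F,\ D_F).$$
It is finite semifree. To see this, filter $\overline F$ by the powers of $(e_1,\dots,e_c)$, and refine the filtration using the cycles in each subquotient. The dual $P_F^*=\operatorname{Hom}_{k[\boldsymbol z]}(P_F,k[\boldsymbol z])$ is then finite semifree too.

Identify $k[\boldsymbol z]$ with $S$. Then $\mathsf C(F)=\Gamma\otimes_SP_F$, so $\mathsf C(F)^\vee\cong P_F^*$. Let $I_F\subseteq S$ be the homogeneous ideal of elements that act null-homotopically on $P_F$, or equivalently on $P_F^*$.

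A localization of a finite semifree module is acyclic if and only if it is contractible. The endomorphism complex of such a module commutes with localization. Therefore
$$V(F)=\operatorname{Supp}H(P_F^*)=\mathcal V(I_F)=\operatorname{Supp}H(P_F).\tag{6.1}$$

**Lemma 6.1.** *Let $g\in R[\boldsymbol z]$ be homogeneous with image in $I_F$. Then, for some $r\geq1$, the class of $g^r$ lies in $\mathfrak mH(\mathcal E_F)$.*

*Proof.* Lifting a null-homotopy gives $g=[D_F,h]+\theta$ with $\theta\in\mathfrak m\mathcal E_F$. The element $\theta$ is a cycle. Let $\mathcal Z$ be the $R[\boldsymbol z]$-module of cycles of $\mathcal E_F$. By the Artin–Rees lemma, $\mathcal Z\cap\mathfrak m^r\mathcal E_F\subseteq\mathfrak m\mathcal Z$ for some $r\geq1$. Hence $\theta^r\in\mathfrak m\mathcal Z$, and $g^r$ is homologous to $\theta^r$. ∎

### 6.2. A model for derived Hom

On $L=\operatorname{Hom}_R(M,N)$, define
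$$\lambda_i(\phi)=e_i\phi,\qquad\rho_i(\phi)=(-1)^{|\phi|}\phi e_i.$$
Apply $\operatorname{Hom}_E(-,N)$ to the resolution $\mathsf B(E,M)$, and rename its operators $y_i$. This represents $\operatorname{RHom}_E(M,N)$ by
$$X=\Big(R[\boldsymbol y]\otimes_RL,\ \ \partial^L+\sum_i y_i(\lambda_i-\rho_i)\Big).$$
It is a dg module over $E[\boldsymbol y]=E\otimes_RR[\boldsymbol y]$, with $e_i$ acting as $\lambda_i$.

The complex $X$ need not be semifree over $R$. Choose a semifree resolution $\widetilde X\to X$ over $E[\boldsymbol y]$. Then $\widetilde X$ is semifree over $E$ and over $R$. We obtain a morphism of dg $T$-modules
$$\alpha\colon Z:=\mathsf C(\widetilde X)\longrightarrow\mathsf C(X),\qquad\text{with }H(Z)^\vee=\operatorname{Ext}_E(X,k).$$

Put $v_i=x_i+y_i$, so that $T=k[\boldsymbol y]\otimes_kk[\boldsymbol v]$. For a homogeneous ideal $I\subseteq S$, let $I(\boldsymbol y)$ and $I(\boldsymbol v)$ be the ideals of $T$ generated after substituting these variables. Homogeneity gives $I(-\boldsymbol y)=I(\boldsymbol y)$. Since $x_i=(-y_i)+v_i$, it follows that
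$$S\cap\big(I(\boldsymbol y)+J(\boldsymbol v)\big)=I*J.\tag{6.2}$$

On $\mathcal L=R[\boldsymbol x,\boldsymbol y]\otimes_RL$, consider the operator $D_{\mathcal L}=\partial^L+\sum v_i\lambda_i-\sum y_i\rho_i$. Explicitly,
$$D_{\mathcal L}(\phi)=D_N(\boldsymbol v)\,\phi-(-1)^{|\phi|}\phi\,D_M(\boldsymbol y).\tag{6.3}$$

### 6.3. The lower bound

Let $P=(k\otimes_R\mathcal L,\ D_{\mathcal L})$. By (6.3), $P\cong P_M^*\otimes_kP_N$, with the first factor written in the variables $\boldsymbol y$ and the second in the variables $\boldsymbol v$. So $P$ is a finite semifree dg $T$-module.

The Künneth formula gives $H(P)\cong H(P_M^*)\otimes_kH(P_N)$, and both factors are finitely generated. By (2.2), (6.1) and (6.2),
$$\mathcal V(\operatorname{ann}_SH(P))=\operatorname{Join}(V(M),V(N)).$$
Comparing differentials shows that $\mathsf C(X)=\Gamma\otimes_SP$.

We check the hypotheses of Proposition 5.1 for $\alpha$. Every element of $Z$ is annihilated by a power of $\mathfrak n$, because this holds for $\Gamma$.

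The underlying graded modules of $\widetilde X$ and $X$ are free over $R[\boldsymbol y]$. By (K1), the map
$$\widetilde X/(\boldsymbol y)\widetilde X\to X/(\boldsymbol y)X=L$$
is a quasi-isomorphism. Both sides are semifree over $R$, so it remains a quasi-isomorphism after applying $k\otimes_R-$. By (B), it remains one after applying $\mathsf C$.

The resulting map is $\alpha$ modulo $(\boldsymbol y)$. The source and target of $\alpha$ are free as graded $k[\boldsymbol y]$-modules, so $K(\boldsymbol y;\alpha)$ is a quasi-isomorphism by (K1).

Proposition 5.1 now yields
$$\operatorname{Join}(V(M),V(N))\subseteq V(X).\tag{6.4}$$

### 6.4. The upper bound

Let $G\to k$ be a semifree resolution over $E$. Both $G$ and $\widetilde X$ are semifree over $R$. So (B) gives $R[\boldsymbol x,\boldsymbol y]$-linear quasi-isomorphisms
$$Z=\mathsf B(k,\widetilde X)\longleftarrow\mathsf B(G,\widetilde X)\longrightarrow\mathsf B(G,X)=:Y.$$
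In particular, $\mathfrak mH(Y)=0$.

As a graded module, $Y=(\Gamma_R\otimes_RG)\otimes_{R[\boldsymbol x]}\mathcal L$. Its differential is
$$\Big(\partial^G-\sum_i x_ie_i^G\Big)\otimes1+1\otimes D_{\mathcal L}.$$
For homogeneous $\theta\in\mathcal E_N$ and $\eta\in\mathcal E_M$, define operators on $\mathcal L$ by
$$\theta_*(\phi)=\theta(\boldsymbol v)\phi,\qquad\eta^*(\phi)=(-1)^{|\eta||\phi|}\phi\,\eta(\boldsymbol y).$$
Formula (6.3) gives
$$[D_{\mathcal L},\theta_*]=[D_N,\theta]_*,\qquad[D_{\mathcal L},\eta^*]=[D_M,\eta]^*.$$
The operators $1\otimes\theta_*$ and $1\otimes\eta^*$ graded-commute with the first summand of the differential of $Y$. We therefore obtain $R$-linear chain maps
$$\mathcal E_N\to\operatorname{End}_R(Y),\qquad\mathcal E_M\to\operatorname{End}_R(Y).$$
They send $g\in R[\boldsymbol z]$ to multiplication by $g(\boldsymbol v)$ and by $g(\boldsymbol y)$, respectively.

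Since $\mathfrak mH(Y)=0$, the classes in $\mathfrak mH(\mathcal E_N)$ and $\mathfrak mH(\mathcal E_M)$ act as zero on $H(Y)\cong H(Z)$. Lemma 6.1 now gives
$$I_M(\boldsymbol y)+I_N(\boldsymbol v)\subseteq\sqrt{\operatorname{ann}_TH(Z)}.$$
Intersecting with $S$ and using (6.2), we get $I_M*I_N\subseteq\sqrt{\mathfrak a(X)}$. Combining this with (6.1) and (6.4) gives
$$\operatorname{Join}(V(M),V(N))\subseteq V(X)\subseteq\mathcal V(\mathfrak a(X))\subseteq\mathcal V(I_M*I_N)=\operatorname{Join}(V(M),V(N)).$$
All these inclusions are therefore equalities. So $X\simeq\operatorname{RHom}_E(M,N)$ is tame, and its support is the join. ∎
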